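\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Fill}{fill}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dBM}{d_{\mathrm{BM}}}

\begin{document}

\title[Distance between Transportation Cost Spaces]{Banach--Mazur Distance between Transportation Cost Spaces on Finite Metric Spaces}
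\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a metric space $M$ with $n$ points, we consider the space $\TC(M)$ of zero-sum assignments, normed by the cost of optimal transport. When $M$ is a tree, every assignment has exactly one flow, and $\TC(M)$ is isometric to $\ell_1^{n-1}$. Dilworth, Kutzarova, and Ostrovskii asked how large the Banach--Mazur distance between $\TC(M)$ and $\ell_1^{n-1}$ can be in general. We prove that the answer is polylogarithmic: the distance is always $O(\log^2 n)$, while it is known that it can be $\Omega(\log n)$. The same upper bound holds between the transportation cost spaces of any two metric spaces with $n$ points. For doubling metric spaces, which include all subsets of a Euclidean space of fixed dimension, we prove the bound $O(\log n)$, which is the optimal order for that class.
\end{abstract}

\maketitle

\section{Introduction}
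\label{sec:intro}

Optimal transport attaches a normed space to every finite metric space $(M,d)$. Its vectors are the functions $\rho:M\to\bbR$ with sum zero, and the norm of $\rho$ is the transportation distance $W_1(\rho^+,\rho^-)$ between its positive and negative parts. This is the \emph{transportation cost space} $\TC(M)$, also called the Lipschitz-free space or the earthmover norm of $M$. If $M$ has $n$ points, then $\TC(M)$ has dimension $n-1$.

The norm is easiest to understand on a tree. There, every $\rho$ is the divergence of exactly one flow, whose value on an edge is the total charge on one side of that edge. Jiradilok and Kamtue \cite{JK21} make this fact the basis of their calculation of transportation distances on the regular tree. Since the flow depends linearly on $\rho$, the fact also says that the transportation cost space of a tree is isometric to $\ell_1^{n-1}$; see Godard \cite{God10}.

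There are two ways of asking how much of this survives on other metric spaces. The first is to embed $\TC(M)$ into an $\ell_1$-space of larger dimension. By the work of Charikar \cite{Cha02} and of Fakcharoenphol, Rao, and Talwar \cite{FRT04}, this can always be done with distortion $O(\log n)$, by listing the flows in many trees at once. Lower bounds for cubes and planar grids are found in \cite{KN06,NS07}. The second way, which is the subject of this paper, is to allow no redundant coordinates. The relevant quantity is then the \emph{Banach--Mazur distance}
\[
\dBM(X,Y):=\inf\left\{\|T\|\cdot\|T^{-1}\| \;:\; T:X\to Y \text{ is a linear bijection}\right\}.
\]

Our motivation is a problem of Dilworth, Kutzarova, and Ostrovskii \cite{DKO20}, who ask for estimates of the largest possible value of $\dBM(\TC(M),\ell_1^{n-1})$ over metric spaces with $n$ points. They prove that $\TC(M)$ always contains a well-complemented copy of an $\ell_1$-space of about half its dimension. They also give logarithmic lower bounds for diamond graphs \cite{DKO20} and for Laakso graphs \cite{DKO21}. Upper bounds for particular families appear in \cite{DKO20} and in the work of Medina and Tresch \cite{MT25}. For general $M$, to our knowledge, no upper bound smaller than a power of $n$ was available. A minimum spanning tree gives $n-1$, and a theorem of Giannopoulos \cite{Gia95} on arbitrary normed spaces gives $O(n^{5/6})$. No theorem on arbitrary normed spaces can give less than $\sqrt{n-1}$, which is the distance from $\ell_2^{n-1}$ to $\ell_1^{n-1}$.

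\medskip

This paper has three main results. All logarithms written $\log$ are to base $2$. The first main result, Theorem \ref{thm:general}, says that every metric space $M$ with $n\ge2$ points satisfies
\[
\dBM\!\left(\TC(M),\ell_1^{n-1}\right)\le C\log^2 n,
\]
where $C$ is an absolute constant. Thus the growth in the problem of \cite{DKO20} is polylogarithmic.

The second main result, Theorem \ref{thm:pair}, compares two arbitrary metric spaces $M$ and $M'$ with $n$ points each. Passing through $\ell_1^{n-1}$ would give the bound $O(\log^4n)$. We show that
\[
\dBM\!\left(\TC(M),\TC(M')\right)\le C'\log^2 n.
\]

The third main result, Theorem \ref{thm:doubling}, says that if $M$ has doubling constant $\kappa$, then
\[
\dBM\!\left(\TC(M),\ell_1^{n-1}\right)\le C_\kappa\log n.
\]
This covers every finite subset of $\bbR^m$, with a constant depending only on $m$.

Let us compare these results with the known lower bounds, which have order $\log n$ both for general and for doubling spaces. For doubling spaces, the problem is therefore solved up to a constant factor. For general spaces, we do not determine the exact power of the logarithm: it lies between $1$ and $2$.

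\medskip

The proofs use the unique flow on a tree in two ways. First, the flow on a suitable forest removes half of the points of $M$ and replaces them by $\ell_1$-coordinates, at the price of a constant factor. Second, an average of tree flows shows that $\TC(M)$ is, up to a factor $O(\log n)$, a direct summand of an $\ell_1$-space whose dimension is only $O(n\log n)$. If we repeated the halving $\log n$ times, the constants would multiply to a power of $n$. Instead, we use spare $\ell_1$-coordinates to create one copy of each space in the halving sequence, and we carry out all the halvings simultaneously. This costs a single constant factor and returns the auxiliary spaces unchanged. One logarithm is lost in creating them, and one in converting them back. For doubling spaces we apply the same argument to a space of circulations, for which both conversions have bounded cost.

Several ingredients have a history. The simultaneous exchange of summands is a finite version of Pe{\l}czy\'nski's decomposition method \cite{Pel60}, and finite-dimensional forms of that method were developed in \cite{BDGJN77,JS91}. The halving step is close to the theorem of \cite{DKO20} quoted above. The trees that we average are those of \cite{CKR05,FRT04}, and we count their edges with the least-element lists of Cohen \cite{Coh97}. Sparse linear routings with logarithmic loss are also constructed in \cite{KPR25}. What is new here is the combination of these tools within exactly $n-1$ dimensions, together with the use of circulations in the doubling case.

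The paper is arranged as follows. Section \ref{sec:prelim} reviews flows and Banach--Mazur distances. Section \ref{sec:forest} treats flows on forests, and Section \ref{sec:average} treats averages of tree flows. Section \ref{sec:general} contains the first two main results, and Section \ref{sec:doubling} contains the third. In Section \ref{sec:lower}, we recall the lower bounds and state what remains open. Section \ref{sec:potential} restates the results in terms of potential functions.

\bigskip

\section{Review of Transportation Cost Spaces and Banach--Mazur Distances}
\label{sec:prelim}

This section fixes the notation and records three elementary lemmas. All metric spaces are finite and nonempty, and all normed spaces are real and finite-dimensional.

An \emph{edge} of $(M,d)$ is a pair $e=\{x,y\}$ of distinct points, and its length is $d(e):=d(x,y)$. A \emph{flow} is an antisymmetric function $\psi:M\times M\to\bbR$. Its \emph{divergence} and its \emph{cost} are
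\[
(\dvg\psi)(x):=\sum_{y\in M}\psi(x,y)
\qquad\text{and}\qquad
\cost(\psi):=\sum_{\{x,y\}}d(x,y)\,|\psi(x,y)|.
\]
We write $[x,y]$ for the unit flow from $x$ to $y$ along the edge $\{x,y\}$, and we put $[x,x]:=0$. Thus $\dvg[x,y]=\one_x-\one_y$, where $\one_x$ is the point mass at $x$. For a set $E$ of edges, $\fX(E)$ denotes the space of flows supported on $E$, normed by cost. It is isometric to $\ell_1^{|E|}$.

\begin{definition}
The \emph{transportation cost space} $\TC(M)$ is the space of functions $\rho:M\to\bbR$ with $\sum_x\rho(x)=0$, equipped with the norm
\[
\|\rho\|:=\min\{\cost(\psi):\dvg\psi=\rho\}.
\]
\end{definition}

By Kantorovich duality, $\|\rho\|$ is also the maximum of $\sum_x\Phi(x)\rho(x)$ over all $1$-Lipschitz functions $\Phi$. In particular, $\|\one_x-\one_y\|=d(x,y)$.

\begin{lemma}\label{lem:pairs}
Let $T$ be a linear map from $\TC(M)$ to a normed space. If $\|T(\one_x-\one_y)\|\le K\,d(x,y)$ for all $x,y\in M$, then $\|T\|\le K$.
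\end{lemma}

\begin{proof}
An optimal flow $\psi$ for $\rho$ gives $\rho=\sum_{\{x,y\}}\psi(x,y)(\one_x-\one_y)$. Hence $\|T\rho\|\le K\cost(\psi)=K\|\rho\|$.
\end{proof}

For $K\ge1$, we write $X\sim_KY$ if there is a linear bijection $T:X\to Y$ with $\|x\|\le\|Tx\|\le K\|x\|$ for all $x\in X$. This relation is symmetric, and for nonzero spaces it means that $\dBM(X,Y)\le K$. A direct sum $X\oplus Y$ always carries the norm $\|x\|+\|y\|$, so that $\ell_1^a\oplus\ell_1^b=\ell_1^{a+b}$. We allow $\ell_1^0=\{0\}$.

\begin{lemma}\label{lem:rules}
The following two rules hold.
\begin{itemize}
\item[(i)] If $X\sim_KY$ and $Y\sim_{K'}Z$, then $X\sim_{KK'}Z$.
\item[(ii)] If $X_t\sim_KY_t$ for every $t$, then $\bigoplus_tX_t\sim_K\bigoplus_tY_t$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the composition of the given maps for (i), and their direct sum for (ii).
\end{proof}

We use these rules without further mention. It is important that the constant in (ii) does not depend on the number of summands.

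\begin{lemma}\label{lem:split}
Let $q:U\to X$ and $S:X\to U$ be linear maps with $qS=\id$. Equip $Y:=\ker q$ with any norm, let $\iota:Y\to U$ be the inclusion, and regard $P:=\id-Sq$ as a map from $U$ to $Y$. If $K\ge1$ satisfies
\[
\|q\|\,\|S\|\le K\qquad\text{and}\qquad\|P\|\,\|\iota\|\le K,
\]
then $U\sim_{2K}X\oplus Y$. If $Y$ has the norm induced from $U$, one may take $K=1+\|q\|\,\|S\|$.
\end{lemma}

\begin{proof}
Multiplying a norm by a positive constant gives an isometric space. After rescaling $X$ and $Y$, we may therefore assume that $\|q\|,\|P\|\le1$ and $\|S\|,\|\iota\|\le K$. The map $u\mapsto(qu,Pu)$ then has norm at most $2$, and its inverse $(x,y)\mapsto Sx+y$ has norm at most $K$. The last assertion follows from the triangle inequality.
\end{proof}

\bigskip

\section{Flows on a Tree and on a Forest}
\label{sec:forest}

The goal of this section is Proposition \ref{prop:contract}, which replaces most points of a metric space by $\ell_1$-coordinates.

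Recall the situation on a tree \cite[Proposition 3.1]{JK21}. If $\rho$ has sum zero, then exactly one flow $\psi$ on the edges of the tree has divergence $\rho$. For an edge $\{x,y\}$, the value $\psi(x,y)$ is the sum of $\rho$ over the component that contains $x$ after the edge is deleted.

Now let $N\subseteq M$, and let $F$ be a forest with vertex set $M$ in which every component contains exactly one point of $N$. Let $r(x)\in N$ be that point for the component of $x$, and let $P_x\in\fX(F)$ be the unit flow along the path from $x$ to $r(x)$. For $\rho\in\TC(M)$, put $r_*\rho:=\sum_x\rho(x)\one_{r(x)}$. The function $\rho-r_*\rho$ has sum zero on each component, and its unique flow in $F$ is $\sum_x\rho(x)P_x$.

\begin{lemma}\label{lem:forest}
Suppose that $K\ge1$ and that all $x,y\in M$ satisfy
\begin{equation}\label{eq:forest}
d(r(x),r(y))+\cost(P_x-P_y)\le K\,d(x,y).
\end{equation}
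Then $\TC(M)\sim_K\TC(N)\oplus\ell_1^{|M|-|N|}$.
\end{lemma}

\begin{proof}
Consider the map $\rho\mapsto\left(r_*\rho,\sum_x\rho(x)P_x\right)$ from $\TC(M)$ to $\TC(N)\oplus\fX(F)$. By uniqueness of flows in $F$, it is a bijection with inverse $(\sigma,\psi)\mapsto\sigma+\dvg\psi$. The inverse has norm at most $1$. The map itself has norm at most $K$, by \eqref{eq:forest} and Lemma \ref{lem:pairs}. Finally, $F$ has $|M|-|N|$ edges.
\end{proof}

\begin{example}\label{ex:mst}
Let $|M|=n\ge2$, let $F$ be a minimum spanning tree, and let $N$ be one point. No edge of the tree path from $x$ to $y$ is longer than the longest edge of any other path from $x$ to $y$. In particular, none is longer than $d(x,y)$. Lemma \ref{lem:forest} gives $\TC(M)\sim_{n-1}\ell_1^{n-1}$.
\end{example}

In the next proposition we use minimum spanning trees only inside small clusters.

\begin{proposition}\label{prop:contract}
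Let $M$ have $n$ points, and let $s$ be an integer with $2\le s\le n$. There is a subset $N\subseteq M$ with $1\le|N|\le n/s$ such that
\[
\TC(M)\sim_{12s}\TC(N)\oplus\ell_1^{n-|N|}.
\]
\end{proposition}

\begin{proof}
Let $G_{\le t}$ and $G_{<t}$ be the graphs on $M$ formed by the edges of length at most $t$ and less than $t$, respectively. Let $\tau(x)>0$ be the least $t$ for which the component of $x$ in $G_{\le t}$ has at least $s$ points. Let $A(x)$ be the component of $x$ in $G_{<\tau(x)}$, so that $|A(x)|<s$.

If $y\in A(x)$, then $x$ and $y$ lie in the same component of $G_{<\tau(x)}$ and in the same component of $G_{\le\tau(x)}$. Hence $\tau(y)=\tau(x)$ and $A(y)=A(x)$. The sets $A(x)$, which we call \emph{cells}, therefore partition $M$, and
\begin{equation}\label{eq:separated}
d(x,y)\ge\max\{\tau(x),\tau(y)\}\qquad\text{whenever }A(x)\ne A(y).
\end{equation}

Let $B(x)$ be the closed ball of radius $(s-1)\tau(x)$ about $x$. It contains $A(x)$. It also has at least $s$ points, because $x$ belongs to a connected subgraph of $G_{\le\tau(x)}$ with exactly $s$ vertices. Go through the points in nondecreasing order of $\tau$, and put $x$ into $N$ if $B(x)$ is disjoint from the balls of the points already in $N$. Then $1\le|N|\le n/s$, and each cell contains at most one point of $N$. Moreover, every $x$ is within distance $2(s-1)\tau(x)$ of $N$.

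We build $F$ as follows. Take a minimum spanning tree in each cell. For each cell that misses $N$, choose a point $a$ in it, and join $a$ to a nearest point of $N$. Every component of the resulting forest contains exactly one point of $N$. A tree path inside $A(x)$ has at most $s-2$ edges. Each of them is shorter than $\tau(x)$, by the property recalled in Example \ref{ex:mst}. Consequently,
\[
d(x,r(x))\le\cost(P_x)\le3(s-1)\tau(x).
\]

It remains to check \eqref{eq:forest}. If $x$ and $y$ lie in one cell, then $r(x)=r(y)$, and $P_x-P_y$ is the unit flow along their tree path. Its cost is at most $(s-2)d(x,y)$. If they lie in different cells, then by \eqref{eq:separated} the left-hand side of \eqref{eq:forest} is at most
\[
d(x,y)+2\cost(P_x)+2\cost(P_y)\le(12s-11)\,d(x,y).
\]
Lemma \ref{lem:forest} completes the proof.
\end{proof}

\begin{remark}\label{rem:stars}
For $s=2$, the cells are single points, and $\tau(x)$ is the distance from $x$ to its nearest neighbor. The forest consists of the edges $\{x,r(x)\}$ with $x\notin N$, and $d(x,r(x))\le2d(x,y)$ for all $y\ne x$. In particular, $r$ is a $5$-Lipschitz retraction of $M$ onto $N$. We will need this in Section \ref{sec:doubling}.
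\end{remark}

\bigskip

\section{Averages of Tree Flows}
\label{sec:average}

In this section we choose a nearly optimal flow that depends linearly on $\rho$ and uses few edges. Let $M$ have $k\ge2$ points, and put $L:=3\log k$.

Given a linear order on $M$ and a radius $t>0$, let $c_t(x)$ be the earliest point within distance at most $t$ of $x$. The set $\Lambda(x):=\{c_t(x):t>0\}$ is the least-element list of $x$ from \cite{Coh97}.

\begin{lemma}\label{lem:lists}
There is a linear order on $M$ for which $|\Lambda(x)|\le L$ for every $x\in M$.
\end{lemma}

\begin{proof}
For each $x$, fix an enumeration $z_1,\ldots,z_k$ of $M$ by nondecreasing distance from $x$. Choose the linear order uniformly at random, and call $z_j$ a \emph{record} if it is the earliest of $z_1,\ldots,z_j$. Every point of $\Lambda(x)$ is a record. The events that $z_j$ is a record are independent and have probabilities $1/j$. Hence the number $R_x$ of records has the generating function
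\[
\mathbb{E}\,y^{R_x}=\prod_{j=1}^k\frac{y+j-1}{j}.
\]
Setting $y=2$ gives $\mathbb{E}\sum_x2^{R_x}=k(k+1)\le k^3$. For some order, we therefore have $2^{R_x}\le k^3$ for all $x$.
\end{proof}

Fix such an order, and let $o$ be its first point.

\begin{lemma}\label{lem:radii}
For $x,y\in M$, the set $J_{xy}:=\{t>0:c_t(x)\ne c_t(y)\}$ has Lebesgue measure at most $2L\,d(x,y)$.
\end{lemma}

\begin{proof}
Suppose that $w=c_t(x)$ is strictly earlier than $c_t(y)$. Then
\[
d(x,w)\le t<d(y,w)\le d(x,w)+d(x,y).
\]
Thus $t$ lies in one of $|\Lambda(x)|$ intervals of length $d(x,y)$. The other case is symmetric.
\end{proof}

For $\beta\in[1,2)$, the points $c_{\beta2^j}(x)$ with $j\in\bbZ$ trace a path from $x$ to $o$. These are the images in $M$ of the leaf-to-root paths of a tree from \cite{FRT04}. We average the unit flows along them:
\[
\theta_x:=\int_1^2\sum_{j\in\bbZ}\left[c_{\beta2^j}(x),c_{\beta2^{j+1}}(x)\right]\frac{d\beta}{\beta\ln2}
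=\frac1{\ln2}\int_0^\infty[c_t(x),c_{2t}(x)]\,\frac{dt}t.
\]
The flow $[c_t(x),c_{2t}(x)]$ is a step function of $t$ that vanishes for small and for large $t$. The first expression shows that $\dvg\theta_x=\one_x-\one_o$.

\begin{proposition}\label{prop:summand}
Let $M$ have $k\ge2$ points. There are a normed space $Y$ and an integer $p\le6k\log k$ such that
\[
\TC(M)\oplus Y\sim_{160\log k}\ell_1^p.
\]
\end{proposition}

\begin{proof}
As $t$ increases, $c_t(x)$ can only move earlier in the order, so it changes at most $L-1$ times. Hence the pair $(c_t(x),c_{2t}(x))$ takes fewer than $2L$ values. All the flows $\theta_x$ are therefore supported on a set $E$ of $p\le2kL$ edges.

Define $S:\TC(M)\to\fX(E)$ by $S\rho:=\sum_x\rho(x)\theta_x$. Then $\dvg S\rho=\rho$. Since $d(c_t(x),c_{2t}(x))\le3t$, the flow
\[
[c_t(x),c_{2t}(x)]-[c_t(y),c_{2t}(y)]
\]
has cost at most $6t$. It vanishes unless $t\in J_{xy}$ or $2t\in J_{xy}$. By Lemma \ref{lem:radii}, these values of $t$ form a set of measure at most $3L\,d(x,y)$. It follows that
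\[
\cost(\theta_x-\theta_y)\le\frac{18L}{\ln2}\,d(x,y)\le26L\,d(x,y),
\]
and so $\|S\|\le26L$ by Lemma \ref{lem:pairs}. Apply Lemma \ref{lem:split} to $q=\dvg:\fX(E)\to\TC(M)$, which has norm at most $1$. The resulting constant is $2(1+26L)\le160\log k$.
\end{proof}

\bigskip

\section{Distance for General Metric Spaces}
\label{sec:general}

We now combine Propositions \ref{prop:contract} and \ref{prop:summand} to obtain Theorems \ref{thm:general} and \ref{thm:pair}. The following form of the decomposition method is what keeps the constants from multiplying.

\begin{lemma}\label{lem:shift}
Let $X_0,\ldots,X_h$ be normed spaces with $X_h=\{0\}$. Suppose that
\[
X_t\oplus\ell_1^{a_t}\sim_KX_{t+1}\oplus\ell_1^{b_t}\qquad(0\le t<h).
\]
Then the space $V:=\bigoplus_{t<h}(X_t\oplus\ell_1^{a_t})$ satisfies $X_0\oplus V\sim_K\ell_1^{\dim X_0}\oplus V$.
\end{lemma}

\begin{proof}
Leave the separate summand $X_0$ unchanged, and apply the hypothesis to all summands of $V$ at once. With $b:=\sum_tb_t$, this gives
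\[
X_0\oplus V\sim_KX_0\oplus X_1\oplus\cdots\oplus X_h\oplus\ell_1^{b}.
\]
Comparing dimensions, we find $b=\dim X_0+\sum_ta_t$. Since $X_h=\{0\}$, the right-hand side is a rearrangement of $\ell_1^{\dim X_0}\oplus V$.
\end{proof}

\begin{proposition}\label{prop:auxiliary}
Let $N$ be a metric space with $k\ge2$ points. There is a normed space $W$ of dimension $w\le12k\log k$ such that
\[
W\sim_{160\log k}\ell_1^w\qquad\text{and}\qquad\TC(N)\oplus W\sim_{24}\ell_1^{k-1}\oplus W.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:contract} repeatedly with $s=2$. We obtain subsets $N=N_0\supset N_1\supset\cdots\supset N_h$ with $|N_t|\le2^{-t}k$ and $|N_h|=1$. The spaces $X_t:=\TC(N_t)$ satisfy the hypothesis of Lemma \ref{lem:shift} with $a_t=0$ and $K=24$.

For $t<h$, let $Y_t$ be the space given by Proposition \ref{prop:summand} for $N_t$, and put
\[
W:=\bigoplus_{t<h}(X_t\oplus Y_t).
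\]
Its dimension is at most $\sum_t6\cdot2^{-t}k\log k\le12k\log k$. The first relation holds summand by summand. The second follows from Lemma \ref{lem:shift} by adding $\bigoplus_{t<h}Y_t$ to both sides.
\end{proof}

The space $W$ is larger than $\TC(N)$ by at most a logarithmic factor. This allows us to find room for it inside $\TC(M)$, when $N$ is a suitable subset of $M$.

\begin{proposition}\label{prop:middle}
Let $M$ have $n\ge2$ points. There is a normed space $W$ of dimension $w\le n/4$, with $W\sim_{160\log n}\ell_1^w$, that has the following property. If $Z$ has dimension $z\le n/4$ and $Z\sim_{160\log n}\ell_1^z$, then
\[
\TC(M)\sim_{172800\log n}W\oplus Z\oplus\ell_1^{n-1-w-z}.
\]
\end{proposition}

\begin{proof}
Proposition \ref{prop:contract} with $s=2$ gives a subset $M_1$ with $n_1\le n/2$ points such that
\[
\TC(M)\sim_{24}\TC(M_1)\oplus\ell_1^{n-n_1}.
\]
Put $s:=\lceil24\log n\rceil\le25\log n$. If $n_1\ge2$, apply Proposition \ref{prop:contract} to $M_1$ with the parameter $\min\{s,n_1\}$, and call the resulting subset $N$. If $n_1=1$, put $N:=M_1$. In both cases, with $k:=|N|$,
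\[
\TC(M_1)\sim_{300\log n}\TC(N)\oplus\ell_1^{n_1-k},
\]
and either $k=1$ or $k\le n/(2s)$. If $k=1$, let $W:=\{0\}$. Otherwise take $W$ from Proposition \ref{prop:auxiliary}, so that $w\le12k\log n\le n/4$.

Since $w+z\le n/2\le n-n_1$, we have
\begin{align*}
\TC(M)&\sim_{24}\TC(M_1)\oplus\ell_1^w\oplus\ell_1^z\oplus\ell_1^{n-n_1-w-z}\\
&\sim_{300\log n}\TC(N)\oplus W\oplus Z\oplus\ell_1^{n-k-w-z}\\
&\sim_{24}W\oplus Z\oplus\ell_1^{n-1-w-z}.
\end{align*}
The middle step changes three different summands, so it costs only the largest of their three constants. The product of the constants in the three steps is $172800\log n$.
\end{proof}

The first two main results now follow.

\begin{theorem}\label{thm:general}
Every metric space $M$ with $n\ge2$ points satisfies
\[
\dBM\!\left(\TC(M),\ell_1^{n-1}\right)\le3\cdot10^7\,\log^2n.
\]
\end{theorem}

\begin{proof}
Take $Z=\{0\}$ in Proposition \ref{prop:middle}, and then replace $W$ by $\ell_1^w$ at the cost of a factor $160\log n$.
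\end{proof}

\begin{theorem}\label{thm:pair}
Any two metric spaces $M$ and $M'$ with $n\ge2$ points each satisfy
\[
\dBM\!\left(\TC(M),\TC(M')\right)\le3\cdot10^{10}\,\log^2n.
\]
\end{theorem}

\begin{proof}
Let $W$ and $W'$ be the spaces that Proposition \ref{prop:middle} assigns to $M$ and $M'$, with dimensions $w$ and $w'$. Use $Z=W'$ for $M$, and $Z=W$ for $M'$. Both transportation cost spaces are then within a factor $172800\log n$ of $W\oplus W'\oplus\ell_1^{n-1-w-w'}$.
\end{proof}

\bigskip

\section{Distance for Doubling Metric Spaces}
\label{sec:doubling}

A metric space is \emph{$\kappa$-doubling} if every subset of diameter $D>0$ is a union of at most $\kappa$ sets of diameter at most $D/2$. This property passes to subsets. It implies that a set of diameter at most $At$, whose points are at least $t$ apart, has size bounded in terms of $\kappa$ and $A$. In this section, the constants in $O(\cdot)$ depend only on $\kappa$.

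Our goal is to save one logarithm. In Proposition \ref{prop:summand}, the complement of $\TC(M)$ is a space of circulations. We will give such a space a different norm, under which it can be created from $\ell_1$-coordinates at bounded cost. Subsection \ref{subsec:fill} introduces this norm. Subsection \ref{subsec:nets} contains the main estimate, and Subsection \ref{subsec:final} deduces Theorem \ref{thm:doubling}.

\subsection{Circulations and Fillings}\label{subsec:fill}

Identify flows with elements of the exterior square of $\bbR^M$, by $[x,y]=\one_x\wedge\one_y$. A \emph{$2$-chain} is an element of the exterior cube, that is, a linear combination of oriented triangles $[x,y,z]:=\one_x\wedge\one_y\wedge\one_z$. Its norm $\|\omega\|$ is the $\ell_1$-norm of its coefficients, where each triangle is weighted by its diameter. The \emph{boundary} is the linear map given by
\[
\partial[x,y,z]:=[x,y]+[y,z]+[z,x].
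\]
We write $|\cdot|$ for the unweighted $\ell_1$-norm of the coefficients in every degree, so that $|\alpha\wedge\alpha'|\le|\alpha|\,|\alpha'|$. For probability measures $u,v,w$ on $M$, linearity gives
\begin{equation}\label{eq:boundary}
\dvg(u\wedge v)=u-v\qquad\text{and}\qquad\partial(u\wedge v\wedge w)=u\wedge v+v\wedge w+w\wedge u.
\end{equation}

A \emph{circulation} is a flow with divergence zero. Every boundary is a circulation. Conversely, a circulation $\eta$ equals $\partial(\one_x\wedge\eta)$ for any point $x$. Hence
\[
\Fill(\eta):=\min\{\|\omega\|:\partial\omega=\eta\}
\]
is a norm on circulations, and $\cost(\eta)\le3\Fill(\eta)$. Let $\cY_M(E)$ be the space of circulations supported on an edge set $E$, with the norm $\Fill$. All triangles of $M$ may be used in a filling, whether or not their sides belong to $E$.

\begin{definition}
Let $A\ge1$. An edge set $E$ is \emph{$A$-filling} if, for all distinct $x,y\in M$, there is a flow $R_{xy}\in\fX(E)$ such that
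\[
\dvg R_{xy}=\one_x-\one_y\qquad\text{and}\qquad\Fill([x,y]-R_{xy})\le A\,d(x,y).
\]
\end{definition}

\begin{lemma}\label{lem:addedges}
Let $E$ be $A$-filling, and let $E'\supseteq E$. There is a projection from $\cY_M(E')$ onto $\cY_M(E)$ of norm at most $1+3A$, and
\[
\cY_M(E')\sim_{A(4+3A)}\cY_M(E)\oplus\ell_1^{|E'\setminus E|}.
\]
\end{lemma}

\begin{proof}
Orient each edge $e=\{x,y\}$ of $E'\setminus E$, say from $x$ to $y$, and put $\zeta_e:=[x,y]-R_{xy}$. For $\eta\in\cY_M(E')$, define
\[
\pi\eta:=\eta-\sum_{e\in E'\setminus E}\eta(e)\zeta_e.
\]
Then $\pi$ is a projection onto $\cY_M(E)$, and
\[
\Fill(\pi\eta)\le\Fill(\eta)+A\cost(\eta)\le(1+3A)\Fill(\eta).
\]
The map $\eta\mapsto(\pi\eta,\eta|_{E'\setminus E})$ into $\cY_M(E)\oplus\fX(E'\setminus E)$ thus has norm at most $4+3A$. Its inverse is $(\eta_0,\psi)\mapsto\eta_0+\sum_e\psi(e)\zeta_e$, which has norm at most $A$.
\end{proof}

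\subsection{Flows and Fillings from Nets}\label{subsec:nets}

The point of the next proposition is that no logarithm appears in part (ii). Its proof uses nested nets, Lipschitz partitions of unity (compare \cite{LN05}), the contraction of short edges as in \cite{Bar96}, and the prism operator from simplicial homology.

\begin{proposition}\label{prop:nets}
Let $M$ be $\kappa$-doubling with $k\ge2$ points. There is an $O(1)$-filling edge set $E$ with $|E|=O(k)$ such that
\begin{itemize}
\item[(i)] $\TC(M)\oplus\cY_M(E)\sim_{O(\log k)}\ell_1^{|E|}$, and
\item[(ii)] $\cY_M(E)\oplus Y'\sim_{O(1)}\ell_1^p$ for some normed space $Y'$ and some $p=O(k)$.
\end{itemize}
\end{proposition}

\begin{proof}
We divide the proof into five steps. Rescale $M$ so that its smallest positive distance is $1$.

\smallskip

\textbf{Step 1: nets.} Let $N_0:=M$, and let $N_{j+1}$ be a maximal subset of $N_j$ whose points are at least $2^{j+1}$ apart. Every point of $M$ is within distance $2^{j+1}$ of $N_j$. For all large $j$, the set $N_j$ consists of one fixed point $o$.

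Call a set $\sigma$ of two or three points \emph{$A$-local} if $\sigma\subseteq N_j$ and $\diam\sigma\le A2^j$ for some $j$. For fixed $A$, there are $O(k)$ such sets. Indeed, we may take $j$ to be the largest index with $\sigma\subseteq N_j$. Then some $v\in\sigma$ lies in $N_j\setminus N_{j+1}$. The point $v$ determines $j$, and only $O(1)$ points of $N_j$ are within distance $A2^j$ of $v$.

Let $E$ be the set of $12$-local edges, and let $U$ be the span of the $192$-local triangles. Then $|E|=O(k)$, and $U$ is isometric to $\ell_1^p$ with $p=O(k)$.

\smallskip

\textbf{Step 2: measures.} We construct probability measures $\mu_x^j$, for $x\in M$ and $j\ge0$, with the following properties:
\begin{itemize}
\item[(a)] $\mu_x^j$ is supported on points of $N_j$ within distance $4\cdot2^j$ of $x$;
\item[(b)] $|\mu_x^j-\mu_y^j|=O(2^{-j}d(x,y))$, and $\mu_x^j=\mu_y^j$ if $2^j\ge k\,d(x,y)$;
\item[(c)] $\mu_x^0=\one_x$, and $\mu_x^j=\one_o$ for all large $j$.
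\end{itemize}
For $j=0$, the choice in (c) satisfies (a) and (b). For $j\ge1$, give length zero to every edge of length at most $2^j/k$, and let $d_j$ be the resulting shortest-path pseudometric. A simple path has fewer than $k$ edges, so $d-2^j\le d_j\le d$. Put
\[
f_x(v):=\max\{0,\,3\cdot2^j-d_j(x,v)\}\quad(v\in N_j),
\qquad\mu_x^j:=f_x/|f_x|.
\]
A nearest point of $N_j$ shows that $|f_x|\ge2^j$. Properties (a) and (c) are immediate. By (a), the support of $f_x$ has $O(1)$ points, and therefore
\[
|\mu_x^j-\mu_y^j|\le\frac{2|f_x-f_y|}{|f_x|}=O(2^{-j}d_j(x,y)).
\]
This proves (b).

\smallskip

\textbf{Step 3: flows.} Put
\[
\lambda_x^j:=\mu_x^j\wedge\mu_x^{j+1},\qquad\theta_x:=\sum_{j\ge0}\lambda_x^j,\qquad S\rho:=\sum_x\rho(x)\theta_x.
\]
The flow $\lambda_x^j$ uses only edges inside $N_j$ of length at most $12\cdot2^j$. Thus $S$ maps $\TC(M)$ into $\fX(E)$. By \eqref{eq:boundary} and (c), we have $\dvg\theta_x=\one_x-\one_o$, so $\dvg S\rho=\rho$.

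For $x\ne y$, let $i=i(x,y)\ge0$ be the integer with $d(x,y)\le2^i<2d(x,y)$. In $\theta_x-\theta_y$, the terms with $j<i$ have total cost $O(2^i)$. By (b), each term $\lambda_x^j-\lambda_y^j$ with $j\ge i$ has cost $O(d(x,y))$, and it vanishes when $j\ge i+\log k$. Lemma \ref{lem:pairs} gives $\|S\|=O(\log k)$.

\smallskip

\textbf{Step 4: fillings.} For probability measures $u,v,u',v'$, define the $2$-chain
\[
Q(u,v;u',v'):=\frac{u+v}2\wedge u'\wedge v'-u\wedge v\wedge\frac{u'+v'}2.
\]
Expanding with \eqref{eq:boundary}, we obtain
\begin{equation}\label{eq:prism}
\partial Q(u,v;u',v')=u\wedge u'+u'\wedge v'-v\wedge v'-u\wedge v.
\end{equation}
Since $u\wedge v=u\wedge(v-u)$, we also have
\begin{equation}\label{eq:prism-size}
|Q(u,v;u',v')|\le|u-v|+|u'-v'|.
\end{equation}
For $x\ne y$ and $i=i(x,y)$, put
\begin{align*}
G(x,y)&:=Q(\one_x,\one_y;\mu_x^i,\mu_y^i)+\sum_{0\le j<i}\left(\one_x\wedge\lambda_x^j-\one_y\wedge\lambda_y^j\right),\\
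Q_j(x,y)&:=Q(\mu_x^j,\mu_y^j;\mu_x^{j+1},\mu_y^{j+1})\qquad(j\ge i).
\end{align*}
The triangles in the first term of $G(x,y)$ have diameter at most $9\cdot2^i$. Those in the $j$th summand have diameter at most $12\cdot2^j$. Hence $\|G(x,y)\|=O(d(x,y))$. By \eqref{eq:boundary} and telescoping,
\[
\partial\sum_{0\le j<i}\one_x\wedge\lambda_x^j=\sum_{0\le j<i}\lambda_x^j-\one_x\wedge\mu_x^i.
\]
Together with \eqref{eq:prism}, this gives $\partial G(x,y)=R_{xy}-[x,y]$, where
\[
R_{xy}:=\mu_x^i\wedge\mu_y^i+\sum_{0\le j<i}(\lambda_x^j-\lambda_y^j)\in\fX(E).
\]
Therefore $E$ is $O(1)$-filling.

Both $G$ and $Q_j$ are antisymmetric in $x$ and $y$. We can thus define a linear map $H$ from flows to $2$-chains by
\[
H[x,y]:=-G(x,y)-\sum_{j\ge i(x,y)}Q_j(x,y).
\]
Summing \eqref{eq:prism} over $j\ge i$ gives $\partial H[x,y]=[x,y]-(\theta_x-\theta_y)$. In other words,
\begin{equation}\label{eq:homotopy}
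\partial H\psi=\psi-S\dvg\psi\qquad\text{for every flow }\psi.
\end{equation}
The triangles of $Q_j(x,y)$ lie in $N_j$ and have diameter at most $17\cdot2^j$. By (b) and \eqref{eq:prism-size}, we have $\|Q_j(x,y)\|=O(d(x,y))$, and $Q_j(x,y)=0$ for $j\ge i+\log k$. It follows that
\[
\Fill(\psi-S\dvg\psi)\le\|H\psi\|=O(\log k)\cost(\psi).
\]
The inclusion of $\cY_M(E)$ into $\fX(E)$ has norm at most $3$. Lemma \ref{lem:split}, applied to $\dvg:\fX(E)\to\TC(M)$ with the norm $\Fill$ on the kernel, now proves (i).

\smallskip

\textbf{Step 5: cancellation on a triangle.} We claim that every triangle of diameter $D$ satisfies
\begin{equation}\label{eq:triangle}
\|H\partial[x,y,z]\|=O(D).
\end{equation}
Let $m$ be the integer with $D\le2^m<2D$. The three terms $G$ contribute $O(D)$. Each term $Q_j$ that occurs with $j<m$ belongs to a side of length at most $2^j$, and so it has norm $O(2^j)$. These terms also contribute $O(D)$ in total.

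For $j\ge m$, all three sides contribute, and we estimate
\[
\Omega_j:=Q_j(x,y)+Q_j(y,z)+Q_j(z,x).
\]
Let $u,v,w$ be the measures of $x,y,z$ at level $j$, and let $u',v',w'$ be those at level $j+1$. By (b), the differences within each triple have $\ell_1$-norm at most some $\varepsilon=O(2^{-j}D)$. The first terms of the three prisms add up to
\[
\frac{u+v}2\wedge u'\wedge v'+\frac{v+w}2\wedge v'\wedge w'+\frac{w+u}2\wedge w'\wedge u'.
\]
Replace each of the three averages by $u$. Each replacement changes the sum by at most $\varepsilon^2$ in the norm $|\cdot|$, because the product of the other two factors has norm at most $\varepsilon$. What remains is
\[
u\wedge(u'\wedge v'+v'\wedge w'+w'\wedge u')=u\wedge(v'-u')\wedge(w'-u'),
\]
which has norm at most $\varepsilon^2$. The second terms of the prisms are treated in the same way, with the two levels exchanged. Thus $|\Omega_j|\le8\varepsilon^2$, and $\|\Omega_j\|=O(2^{-j}D^2)$. Summing over $j\ge m$ proves \eqref{eq:triangle}.

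Applying \eqref{eq:triangle} to the triangles of an optimal filling, we find $\|H\eta\|=O(\Fill(\eta))$ for every circulation $\eta$. By \eqref{eq:homotopy}, we also have $\partial H\eta=\eta$.

Next we check that $H$ maps $\fX(E)$ into $U$. Let $x,y\in N_l$ be distinct, with $d(x,y)\le12\cdot2^l$. Then $i=i(x,y)\le l+4$. The triangles of $Q_j(x,y)$ are $17$-local. For each triangle of $G(x,y)$ there is some $j\le i$ such that the triangle lies in $N_j\cup\{x,y\}$ and has diameter at most $12\cdot2^j$. It therefore lies in $N_{\min\{j,l\}}$ and has diameter at most $192\cdot2^{\min\{j,l\}}$, as required.

Finally, let $\pi$ be the projection from all circulations onto $\cY_M(E)$ given by Lemma \ref{lem:addedges}. The maps $\pi\partial:U\to\cY_M(E)$ and $H:\cY_M(E)\to U$ have norm $O(1)$, and $\pi\partial H=\id$. Lemma \ref{lem:split} proves (ii).
\end{proof}

\subsection{The Logarithmic Bound}\label{subsec:final}

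For each $\kappa$-doubling space $M$ with at least two points, fix an edge set $E_M$ from Proposition \ref{prop:nets}, and write $\cY_M:=\cY_M(E_M)$. For a single point, put $E_M:=\emptyset$ and $\cY_M:=\{0\}$. In order to use Lemma \ref{lem:shift}, we need a halving step for these spaces.

\begin{lemma}\label{lem:halveY}
Let $M$ be $\kappa$-doubling with $k\ge2$ points. There is a subset $N$ with $1\le|N|\le k/2$ such that
\[
\cY_M\oplus\ell_1^a\sim_{O(1)}\cY_N\oplus\ell_1^b
\]
for some integers $a,b=O(k)$.
\end{lemma}

\begin{proof}
Take $N$, the forest $F$, and the retraction $r$ from Remark \ref{rem:stars}. We first show that $E_N\cup F$ is $O(1)$-filling in $M$. For $x\ne y$, put $x':=r(x)$ and $y':=r(y)$. The set $\{x,y,x',y'\}$ has diameter at most $5d(x,y)$, and
\[
[x,y]-\bigl([x,x']+[x',y']+[y',y]\bigr)=\partial\bigl([x,y,y']+[x,y',x']\bigr).
\]
This circulation has filling norm at most $10d(x,y)$. If $x'\ne y'$, replace $[x',y']$ by the flow $R_{x'y'}\in\fX(E_N)$. This adds $O(d(x,y))$ to the filling norm, which proves the assertion.

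Now put $E':=E_M\cup E_N\cup F$. Two applications of Lemma \ref{lem:addedges} give
\[
\cY_M\oplus\ell_1^a\sim_{O(1)}\cY_M(E')\sim_{O(1)}\cY_M(E_N\cup F)\oplus\ell_1^b,
\]
with $a,b\le|E'|=O(k)$. Every point outside $N$ meets exactly one edge of $E_N\cup F$, so a circulation on this edge set vanishes on $F$. A filling in $N$ is also a filling in $M$. Conversely, $r$ maps a filling in $M$ to a filling in $N$ whose norm is at most five times as large. Hence $\cY_M(E_N\cup F)\sim_5\cY_N$.
\end{proof}

We are ready for the third main result.

\begin{theorem}\label{thm:doubling}
For every $\kappa$ there is a constant $C_\kappa$ such that every $\kappa$-doubling metric space $M$ with $n\ge2$ points satisfies
\[
\dBM\!\left(\TC(M),\ell_1^{n-1}\right)\le C_\kappa\log n.
\]
\end{theorem}

\begin{proof}
First let $N$ be any $\kappa$-doubling space with $k\ge2$ points. Iterating Lemma \ref{lem:halveY} gives spaces $X_0=\cY_N,X_1,\ldots,X_h=\{0\}$ that satisfy the hypothesis of Lemma \ref{lem:shift}, with $K=O(1)$ and $a_t=O(2^{-t}k)$. For $t<h$, let $Y'_t$ be the complement of $X_t$ from Proposition \ref{prop:nets}(ii). The space
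\[
W:=\bigoplus_{t<h}\left(X_t\oplus Y'_t\oplus\ell_1^{a_t}\right)
\]
has dimension $w=O(k)$ and satisfies $W\sim_{O(1)}\ell_1^w$. Put $p:=w+\dim\cY_N$. By Lemma \ref{lem:shift},
\[
\cY_N\oplus\ell_1^w\sim_{O(1)}\cY_N\oplus W\sim_{O(1)}\ell_1^{\dim\cY_N}\oplus W\sim_{O(1)}\ell_1^p.
\]
Combining this with Proposition \ref{prop:nets}(i), we obtain
\begin{equation}\label{eq:stable}
\TC(N)\oplus\ell_1^p\sim_{O(1)}\TC(N)\oplus\cY_N\oplus\ell_1^w\sim_{O(\log k)}\ell_1^{k-1+p}.
\end{equation}
Here $p\le(s-1)k$ for some integer $s\ge2$ that depends only on $\kappa$.

If $n<s$, the theorem follows from Example \ref{ex:mst}. Otherwise, Proposition \ref{prop:contract} gives $N\subseteq M$ with $k\le n/s$ points and
\[
\TC(M)\sim_{12s}\TC(N)\oplus\ell_1^{n-k}.
\]
If $k=1$, we are done. If $k\ge2$, then $n-k\ge(s-1)k\ge p$, and \eqref{eq:stable} finishes the proof.
\end{proof}

\bigskip

\section{Lower Bounds and Remaining Problems}
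\label{sec:lower}

In this section we compare our results with known lower bounds. Let $\Delta(n)$ be the supremum of $\dBM(\TC(M),\ell_1^{n-1})$ over all metric spaces with $n$ points.

\begin{corollary}\label{cor:growth}
There are absolute constants $c,C>0$ such that, for every $n\ge2$,
\[
c\log n\le\Delta(n)\le C\log^2n.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm:general}. For the lower bound, fix $o\in M$ and note that $x\mapsto\one_x-\one_o$ embeds $M$ isometrically into $\TC(M)$. Linial, London, and Rabinovich \cite{LLR95} proved that every embedding of an $n$-vertex bounded-degree expander into $\ell_1$ has distortion $\Omega(\log n)$.
\end{proof}

For doubling spaces, consider the Laakso graphs $\mathcal{L}_m$. The graph $\mathcal{L}_m$ is connected and has $6^m$ edges, and these graphs are doubling with a common constant \cite{LP01}. It is proved in \cite{DKO21} that the distance from $\TC(\mathcal{L}_m)$ to the $\ell_1$-space of the same dimension is at least $(3m-5)/8$. Hence the order $\log n$ in Theorem \ref{thm:doubling} cannot be improved, once $\kappa$ exceeds an absolute constant.

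The gap in Corollary \ref{cor:growth} remains.

\begin{problem}
Is $\Delta(n)=O(\log n)$? Does this bound hold at least for the shortest-path metrics of weighted planar graphs?
\end{problem}

\bigskip

\section{Relation to Potential Functions}
\label{sec:potential}

We close with the dual form of our results. On a tree, a potential function is determined up to a constant by its slopes along the $n-1$ edges. These slopes can be prescribed independently, and the Lipschitz constant is the largest of their absolute values. This is why the good potentials of \cite{JK21} can be built one edge at a time. The next corollary says that every finite metric space has $n-1$ independent coordinates with approximately the same property.

\begin{corollary}
On every metric space $M$ with $n\ge2$ points, there are functions $\Phi_1,\ldots,\Phi_{n-1}$ that form a basis of $\bbR^M$ modulo constants and satisfy
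\[
\max_i|c_i|\le\Lip\left(\sum_{i=1}^{n-1}c_i\Phi_i\right)\le K\max_i|c_i|
\qquad\text{for all }c\in\bbR^{n-1},
\]
where $K=O(\log^2n)$. If $M$ is $\kappa$-doubling, one may take $K=C_\kappa\log n$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:general} or Theorem \ref{thm:doubling}, there is a linear bijection $T:\TC(M)\to\ell_1^{n-1}$ with $\|T\|\le K$ and $\|T^{-1}\|\le1$. By Kantorovich duality, the dual of $\TC(M)$ is the space of functions modulo constants, normed by the Lipschitz constant. Let $\Phi_i$ be the image of the $i$th unit vector of $\ell_\infty^{n-1}$ under the adjoint of $T$.
\end{proof}

\end{document}
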